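\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\vac}{|0(\beta)\rangle}

\title{Interactions and the Second Supersymmetry\\ in Thermo Field Dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Parthasarathy and Sridhar \cite{PS} found a supersymmetry of the doubled free oscillator which survives at finite temperature, and Arsiwalla \cite{Ar} obtained a second one from an $SU(1,1)$ R-symmetry. We ask what becomes of both for an interacting polynomial superpotential. For one boson and one fermion we find, at every temperature, all polynomial operators that annihilate the thermal vacuum. They are generated by three tilde conjugation rules, and no choice of them closes on the Hamiltonian. For any number of modes with a unique bosonic vacuum, both supersymmetries survive if non-local supercharges are admitted. They can be continued from zero temperature by polynomial charges of bounded degree, or by conserved differential operators of any order, if and only if the superpotential is quadratic. We also bound from below the breaking left by polynomial charges. The exponent is optimal when the leading part of the superpotential is positive definite.
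\end{abstract}

\section{Constructing the supercharges with interactions}

We replace the oscillator of \cite{PS,Ar} by Witten's model \cite{Wi}. Let $W$ be a real polynomial on $\mathbb R^n$ of degree $m\ge2$, with leading homogeneous part $W_m$. States are square integrable differential forms, $f_j^\dagger=dx_j\wedge$, and $N_F$ is the form degree. With $a_j=(\partial_j+\partial_jW)/\sqrt2$, put
\begin{gather}
Q_+=\sum_j a_jf_j^\dagger,\qquad Q_-=Q_+^\dagger,\qquad H=\{Q_+,Q_-\}=-\tfrac12\Delta+V,\\
V=\tfrac12|\nabla W|^2+\tfrac12\sum_{j,k}\partial_j\partial_kW\,[f_j^\dagger,f_k].
\end{gather}
The system of \cite{PS,Ar} is $n=1$, $W=x^2/2$. Let $\mathcal A$ be the algebra generated by $x_j,\partial_j,f_j,f_j^\dagger$, and $\mathcal A_D$ its elements of degree at most $D$ in $x,\partial$. We shall use two conditions.
\begin{itemize}
\item[(A)] $H$ has an orthonormal eigenbasis of Schwartz forms $\psi_k$, with eigenvalues $E_k$, and $\sum_k e^{-tE_k}\|A\psi_k\|^2<\infty$ for all $A\in\mathcal A$ and $t>0$.
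\item[(B)] The kernel of $H$ is spanned by the function $e^{-W}$.
\end{itemize}
The first says that thermal averages of polynomials exist, and is assumed throughout. The second says that the vacuum is unique and bosonic.

Condition (A) holds if $|\nabla W|\ge c|x|$ and $\mathrm{Hess}\,W=o(|\nabla W|^2)$ at infinity, and hence always for $n=1$. Indeed, then $V\ge c'|x|^2-C$, so $E_k$ grows at least like $k^{1/n}$. Apply the inequality $\langle g\psi_k,(V-E_k)g\psi_k\rangle\le\frac12\||\nabla g|\psi_k\|^2$ to truncations $g$ of $(1+|x|^2)^{j/2}$. By induction on $j$, all moments of $\psi_k$ are bounded by powers of $1+E_k$. The eigenvalue equation then bounds the derivatives in the same way.

If moreover $x\cdot\nabla W\ge c|x|^2$ at infinity, (B) holds too. For a zero mode $\psi$ of form degree $p$, the form $e^W\psi$ is closed, which settles $p=0$. For $p\ge1$ the Poincar\'e lemma gives $\psi=Q_+\chi$ with
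\[
\chi=\sqrt2\,e^{-W}\int_0^1t^{p-1}\iota_x(e^W\psi)(tx)\,dt .
\]
Since $W(tx)\le W(x)+C$, we have $\chi=O(|x|)$, and so $\|\psi\|^2=\langle\chi,Q_-\psi\rangle=0$. In particular, (A) and (B) hold whenever $W_m$ is positive definite.

A vector of the doubled system \cite{TU} is a Hilbert--Schmidt operator $\Phi$, with kernel $\Phi(x,y)$. Non-tilde operators multiply $\Phi$ from the left. With $\Gamma=(-1)^{N_F}$, tilde operators act by
\begin{equation}
\tilde B\Phi=\Phi B^\dagger\quad(B\text{ even}),\qquad
\tilde B\Phi=i\,\Gamma\Phi\Gamma B^\dagger\quad(B\text{ odd}).
\end{equation}
Put $q_\pm=\tilde Q_\pm$ and $\hat H=H-\tilde H$. Let $P_E$ project on the eigenspace $\mathcal E_E$ of $H$. The thermal vacuum is
\begin{equation}
\vac=Z^{-1/2}\sum_Ee^{-\beta E/2}P_E,\qquad Z=\mathrm{Tr}\,e^{-\beta H}.
\end{equation}
By (A), the sum converges in the Schwartz space.

An operator on the doubled space is called \emph{local} if it is a matrix differential operator in $(x,y)$, of finite order and with smooth coefficients. It is \emph{polynomial} if the coefficients are polynomials, and \emph{conserved} if it commutes with $\hat H$. The polynomial operators are exactly the polynomials in tilde and non-tilde fields, that is, the finite sums of maps $\Phi\mapsto A\Phi B$ with $A,B\in\mathcal A$.

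The $SU(1,1)$ rotation of \cite{Ar} uses only the superalgebra. So for every $W$, and $|\alpha|^2-|\gamma|^2=1$, the charges $Q_1=\alpha Q_++\gamma q_+$ and $Q_2=\bar\gamma Q_++\bar\alpha q_+$ and their adjoints $\bar Q_1,\bar Q_2$ satisfy
\begin{equation}\label{close}
\hat H=\{Q_1,\bar Q_1\}-\{Q_2,\bar Q_2\}.
\end{equation}
The first supersymmetry is the case $\alpha=1$, $\gamma=0$. In the sense of \cite{PS,Ar}, supersymmetry is unbroken at inverse temperature $\beta$ if there are charges obeying \eqref{close} which, together with their adjoints, annihilate $\vac$.

The following three operators annihilate every $P_E$, and hence the thermal vacuum:
\begin{equation}\label{J}
J_1=q_+-iQ_-,\qquad J_2=q_--iQ_+,\qquad J_3=N_F-\tilde N_F .
\end{equation}
These are the usual tilde conjugation rules for $Q_\pm$ and $N_F$. Accordingly, a supercharge $S=uQ_++vQ_-+u'q_++v'q_-$ acts on $P_E$ as left multiplication by
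\begin{equation}\label{S0}
S^\circ=(u+iv')Q_++(v+iu')Q_-,\qquad \{S^\circ,S^{\circ\dagger}\}=\kappa H,
\end{equation}
where $\kappa=|u+iv'|^2+|v+iu'|^2$. We call $S$ \emph{broken} if $\kappa>0$. Each of $Q_\pm,q_\pm,Q_{1,2},\bar Q_{1,2}$ is broken, and so is every non-zero Hermitian supercharge.

The remedy in \cite{PS,Ar} is to conjugate the charges by a unitary $U$ which commutes with $\hat H$ and takes $|0\rangle=P_0$ to $\vac$. Under (B), such a unitary exists for every interaction. Write $\vac=\cos\theta\,|0\rangle+\sin\theta\,|\chi\rangle$, with $|\chi\rangle$ a unit vector orthogonal to $|0\rangle$, and set
\begin{equation}\label{U}
U=\exp\big(\theta\,|\chi\rangle\langle0|-\theta\,|0\rangle\langle\chi|\big).
\end{equation}
Both vectors are annihilated by $\hat H$ and $J_3$, so $U$ commutes with $\hat H$ and with fermion parity. The charges $USU^{-1}$ therefore obey the original superalgebra and annihilate $\vac$. They tend to $S$ as $\beta\to\infty$. However, they differ from $S$ by integral operators of finite rank, so they are not local.

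For quadratic $W$ the system is a product of free oscillators. One can then take for $U$ the Bogoliubov transformation of \cite{TU,PS} in each mode, and the charges remain quadratic polynomials. It is this feature that interactions destroy.

\section{Supersymmetry at finite temperatures: one mode}

Here $n=1$ and $m\ge3$. Condition (B) is not needed, so $m$ may be odd. We show that the rules \eqref{J} are the only linear differential equations with polynomial coefficients that the thermal vacuum obeys.

\begin{theorem}\label{T1}
For every $\beta>0$, a polynomial operator annihilates $\vac$ if and only if it equals $R_1J_1+R_2J_2+R_3J_3$ with polynomial $R_1,R_2,R_3$.
\end{theorem}

In this case $H=\mathrm{diag}(H_0,H_1)$, with $H_0=a^\dagger a$ and $H_1=aa^\dagger$. In this section $\psi_k$ denotes the real normalized eigenfunctions of $H_0$. Their eigenvalues $E_k\ge0$ are simple. We first reduce the theorem to the following statement, and then prove the statement.

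\begin{lemma}\label{L1}
Suppose $c_k=O(e^{-sE_k})$ for some $s>0$, and infinitely many $c_k$ are non-zero. Then $\sum_kc_k\psi_k$ is not annihilated by any non-zero ordinary differential operator with polynomial coefficients.
\end{lemma}

\paragraph{Reduction to the lemma.}
The thermal vacuum is proportional to $\mathrm{diag}(K_0,K_1)$, where $K_j(x,y)$ is the kernel of $e^{-\beta H_j/2}$. A polynomial operator $S$ is a $4\times4$ matrix of differential operators acting on the entries $\Phi_{jk}$. It has the form stated in the theorem if each of its rows is a left combination of rows of the $J_i$.

The rows of $J_3$ give $\Phi_{01}=\Phi_{10}=0$. The remaining rows of $J_1,J_2$ give
\begin{equation}\label{M}
\partial_x\binom{\Phi_{00}}{\Phi_{11}}=M\binom{\Phi_{00}}{\Phi_{11}},\qquad
M=\begin{pmatrix}-W'(x)&W'(y)-\partial_y\\-W'(y)-\partial_y&W'(x)\end{pmatrix}.
\end{equation}
We use these to eliminate $\Phi_{01}$, $\Phi_{10}$ and $\partial_x$. If $S\vac=0$, each row of $S$ reduces to a pair $r=(r_0,r_1)$ with $r_0K_0+r_1K_1=0$. Its entries lie in the algebra $\mathcal R$ generated by $x,y,\partial_y$. We must show that $r=0$.

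Suppose $r\ne0$. By \eqref{M}, the pair $r'=\partial r/\partial x+rM$ also annihilates $(K_0,K_1)$. Give $x,y$ weight $1$ and $\partial_y$ weight $m-1$. Let $\sigma$ denote the part of top weight, with $\partial_y$ replaced by a commuting variable $\eta$. If $g$ is the leading coefficient of $W'$, then
\begin{equation}
\sigma(M)^2=\eta^2+g^2\big(x^{2m-2}-y^{2m-2}\big).
\end{equation}
The right side is not a square in the field $\mathbb C(x,y,\eta)$, so $\sigma(M)$ has no eigenvector over this field. Hence $\sigma(r)$ and $\sigma(r')=\sigma(r)\sigma(M)$ are linearly independent. Taking top weights in a putative relation shows that $r,r'$ are left independent over $\mathcal R$.

The algebra $\mathcal R$ is a Noetherian domain, so it satisfies the Ore condition. Thus there is a pair $(p,p')\ne0$ in $\mathcal R$ with $pr_1+p'r_1'=0$. Then $L=pr_0+p'r_0'$ is non-zero and $LK_0=0$. Fix a real $x_0$ at which neither $L$ nor any $\psi_k$ vanishes. This excludes only countably many points. The function
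\[
K_0(x_0,y)=\sum_ke^{-\beta E_k/2}\psi_k(x_0)\psi_k(y)
\]
then contradicts Lemma \ref{L1}, because $\psi_k(x_0)=O(e^{\epsilon E_k})$ for every $\epsilon>0$ by (A).

\paragraph{Recessive solutions.}
For $E\ge0$, let $\mathcal N_E$ be the two-dimensional space of entire solutions of
\begin{equation}\label{ode}
\phi''=(W'^2-W''-2E)\phi .
\end{equation}
Let $\ell_\nu$, $\nu\in\mathbb Z/2m$, be the rays in the complex plane on which $W_m$ is real. Number them cyclically, with $W_m>0$ for even $\nu$. Let $\Sigma_\nu$ be the closed sector of opening $\pi/m$ between $\ell_\nu$ and $\ell_{\nu+1}$. Put $e_\nu=e^{-W}$ for even $\nu$, and $e_\nu=e^W/W'$ for odd $\nu$.

We use the Liouville--Green error bound \cite[Ch.~6, Thm.~11.1]{Ol}. Let $F,G$ be holomorphic in a simply connected domain where $F\ne0$, and let $\xi=\int F^{1/2}$. Then $w''=(F+G)w$ has a solution $F^{-1/4}e^{-\xi}(1+\varepsilon)$ with $|\varepsilon|,|F^{-1/2}\varepsilon'|\le e^{\upsilon}-1$. Here $\upsilon$ is the integral of $|F^{-1/4}(F^{-1/4})''-GF^{-1/2}|$ along a path from $z$ to a fixed end at infinity, on which $\mathrm{Re}\,\xi$ does not decrease.

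Take $F=W'^2-W''$ and $G=-2E$, so that $\xi=\pm(W-\frac12\log W')+O(z^{-m})$. Use paths made of vertical and horizontal pieces in the $\xi$-plane, which stay at distance at least $c|\xi(z)|$ from its origin. They give $\upsilon=O((1+E)|z|^{2-m})$. Since $m\ge3$, we obtain solutions $w_\nu\in\mathcal N_E$ and constants $R,C$ \emph{independent of $E$} such that
\begin{equation}\label{LG}
\Big|\frac{w_\nu}{e_\nu}-1\Big|+\Big|\frac{w_\nu'}{W'e_\nu}+(-1)^\nu\Big|\le C\big(e^{C(1+E)/|z|}-1\big)
\end{equation}
for $z\in\Sigma_{\nu-1}\cup\Sigma_\nu$, $|z|\ge R$. This is where the interaction enters: for $m=2$ the integral $\upsilon$ diverges.

Letting $z\to\infty$ shows that $w_\nu,w_{\nu+1}$ have Wronskian $\pm2$. Let $\pi_\nu$ be the projection of $\mathcal N_E$ onto $\mathbb Cw_\nu$ along $\mathbb Cw_{\nu+1}$.

By Gronwall's inequality, Cauchy data for \eqref{ode} grow by at most a factor $O(e^{c\sqrt E})$ across a fixed compact set. Starting from \eqref{LG} at a fixed distant point, we find that $w_\nu(0)$ and $w_\nu'(0)$ are $O(e^{\epsilon E})$ for every $\epsilon>0$.

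\begin{proof}[Proof of Lemma \ref{L1}]
Let $\mathcal F$ be the space of sequences $\phi_k\in\mathcal N_{E_k}$ whose Cauchy data at $0$ are $O(e^{-sE_k})$ for some $s>0$. It contains $(c_k\psi_k)$. By the estimates above, each $\pi_\nu$ acts termwise on $\mathcal F$, and $\sum\phi_k$ converges locally uniformly to an entire function.

This sum determines the sequence. For if it vanishes, applying powers of $H_0$ gives $\sum E_k^j\phi_k(z)=0$ for all $j$. Then $\sum e^{-\zeta E_k}\phi_k(z)$, which is holomorphic for $\mathrm{Re}\,\zeta>-s$, vanishes identically. Letting $\zeta\to+\infty$ shows successively that each $\phi_k$ is zero.

Suppose that $L\ne0$ annihilates $\sum c_k\psi_k$. Then
\[
\mathcal V=\{(\phi_k)\in\mathcal F:\ L\textstyle\sum\phi_k=0\}
\]
is finite-dimensional. We establish three facts.

\emph{1. The space $\mathcal V$ is invariant under every $\pi_\nu$.} For $(\phi_k)\in\mathcal V$, write $\phi_k=b_kw_\nu+b_k'w_{\nu+1}$, where $w_\nu,w_{\nu+1}$ are taken at $E=E_k$. The coefficients are Wronskians, so they are $O(e^{-s'E_k})$ for some $s'>0$. Put
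\[
h=L\sum_kb_kw_\nu=-L\sum_kb_k'w_{\nu+1}.
\]
By \eqref{ode}, $Lw$ is a combination of $w$ and $w'$ with coefficients polynomial in $z$ and $E$. Apply \eqref{LG} to both expressions for $h$. For large $z\in\Sigma_\nu$ this gives
\[
|h|\le C|z|^N\min\big(|e^{W}|,|e^{-W}|\big).
\]
So $he^W$ is polynomially bounded on $\Sigma_\nu$, and is $O(e^{-c|z|^m})$ on the boundary ray of odd index.

The map $z\mapsto z^m$ takes $\Sigma_\nu$ to a half-plane. After division by a polynomial, we get a bounded holomorphic function there whose boundary values decay exponentially in one direction. Its boundary integral $\int\log|\cdot|\,dt/(1+t^2)$ is then $-\infty$, which forces the function to vanish. Thus $h=0$, as claimed.

\emph{2. For $E>0$, no line in $\mathcal N_E$ is invariant under all $\pi_\nu$.} Such a line $\mathbb C\phi$ contains exactly one of $w_\nu,w_{\nu+1}$ for each $\nu$. It therefore contains all even or all odd $w_\nu$. In the first case \eqref{LG} makes $\phi e^W$ a bounded entire function. Hence $\phi\propto e^{-W}$ and $E=0$. In the second case $\phi e^{-W}$ tends to zero at infinity, so $\phi=0$.

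\emph{3. For $E\ne E'$, no isomorphism $\tau:\mathcal N_E\to\mathcal N_{E'}$ commutes with all $\pi_\nu$.} Such a $\tau$ would take each $w_\nu$ to a multiple of the corresponding solution at $E'$. Consider the entire function
\[
b=\frac{\phi_1\,\tau\phi_2-\phi_2\,\tau\phi_1}{\phi_1\phi_2'-\phi_2\phi_1'},
\]
which does not depend on the basis $\phi_1,\phi_2$ of $\mathcal N_E$. In the basis $w_\nu,w_{\nu+1}$ we find $b=O(e_\nu e_{\nu+1})=O(1/W')$ on $\Sigma_\nu$. These sectors cover the plane, so $b=0$.

Hence $\tau\phi=\rho\phi$ for a single meromorphic function $\rho\ne0$ and all $\phi\in\mathcal N_E$. Equation \eqref{ode} then gives
\[
2\rho'\phi'+\big(\rho''+2(E'-E)\rho\big)\phi=0
\]
for two independent solutions $\phi$. Thus $\rho'=0$ and $E=E'$.

Now regard $\mathcal V$ and the $\mathcal N_{E_k}$ as modules over the free algebra on the symbols $\pi_\nu$. If $c_k\ne0$, the $k$th component is a non-zero module map $\mathcal V\to\mathcal N_{E_k}$. By facts 2 and 3, $\mathcal V$ has infinitely many non-isomorphic simple quotients. This is impossible in finite dimension.
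\end{proof}

This completes the proof of Theorem \ref{T1}. We can now rule out the relation \eqref{close}, without assuming any other part of the superalgebra.

\begin{corollary}\label{C1}
For every $\beta>0$, there are no polynomial operators $S_j,T_j$ that annihilate $\vac$ and satisfy $\hat H=\sum_{j=1}^NT_j^\dagger S_j$. In particular, neither supersymmetry can be realized unbroken by polynomial charges.
\end{corollary}

\begin{proof}
Take an eigenfunction $\psi$ of $H_0$ with eigenvalue $E>0$, and put $\psi^1=a\psi/\sqrt E$. For $\lambda$ near $E$, let $\chi_\lambda$ solve $H_0\chi_\lambda=\lambda\chi_\lambda$ with the Cauchy data of $\psi$ at $0$. Put $\chi^1_\lambda=a\chi_\lambda/\sqrt\lambda$. The smooth, generally non-normalizable kernel
\[
\Phi_\lambda=\mathrm{diag}\big(\chi_\lambda(x)\psi(y),\ \chi^1_\lambda(x)\psi^1(y)\big)
\]
satisfies $\Phi_E=P_E$, $\hat H\Phi_\lambda=(\lambda-E)\Phi_\lambda$ and $J_3\Phi_\lambda=0$. The only non-zero entries of $J_1\Phi_\lambda$ and $J_2\Phi_\lambda$ are, respectively,
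\[
i(\sqrt E-\sqrt\lambda)\,\chi_\lambda(x)\psi^1(y),\qquad i(\sqrt E-\sqrt\lambda)\,\chi^1_\lambda(x)\psi(y).
\]
Let $\dot\Phi$ be the derivative in $\lambda$ at $\lambda=E$. Then $\hat H\dot\Phi=P_E$, and each $J_i\dot\Phi$ is a Schwartz function. By Theorem \ref{T1}, $S_j\dot\Phi$ is Schwartz and $T_jP_E=0$. We may therefore integrate by parts:
\[
2=\|P_E\|^2=\sum_j\langle P_E,T_j^\dagger S_j\dot\Phi\rangle=\sum_j\langle T_jP_E,S_j\dot\Phi\rangle=0 ,
\]
a contradiction.
\end{proof}

Lemma \ref{L3} below shows that conserved local operators are automatically polynomial. The corollary therefore covers them as well.

\section{Supersymmetry at finite temperatures: several modes}

Now let $n$ be arbitrary, and assume (A) and (B). The charges of \cite{PS,Ar} reduce to the original ones as $\beta\to\infty$, and they single out the thermal vacuum. We show that either property forces the system to be free.

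\begin{theorem}\label{T2}
The following are equivalent.
\begin{itemize}
\item[(i)] $W$ is quadratic.
\item[(ii)] For some sequence $\beta_l\to\infty$, there are polynomial operators $S_l$ of bounded degree, with $S_l|0(\beta_l)\rangle=0$, whose coefficients converge to those of a broken supercharge.
\item[(iii)] For some sequence $\beta_l\to\infty$, there are conserved local operators $S_l$ of arbitrary orders, with $S_l|0(\beta_l)\rangle=0$, whose matrix elements between Schwartz vectors converge to those of a broken supercharge.
\item[(iv)] For some $\beta$, there is a family of conserved local operators whose common null vectors in the Schwartz space are exactly the multiples of $\vac$.
\end{itemize}
\end{theorem}

No superalgebra is assumed in (ii)--(iv), and (ii) does not assume conservation. If $W$ is quadratic, the Bogoliubov transformed charges satisfy all three conditions. For (iv), note that their common kernel is $U\ker(H+\tilde H)=\mathbb C\vac$. From now on let $m\ge3$.

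\paragraph{Eigenstates that polynomials cannot create.}
Let $\mathcal P=\mathcal Ae^{-W}$ be the space of polynomial forms times $e^{-W}$. Let $E_*$ be the least eigenvalue with $\mathcal E_{E_*}\not\subset\mathcal P$.

\begin{lemma}\label{L2}
Such an eigenvalue exists, and $E_*>0$. If $W_m$ is positive definite, $E_*$ is the least positive eigenvalue of $H$.
\end{lemma}

\begin{proof}
Positivity follows from (B). We have $e^WHe^{-W}=-\frac12\Delta+\mathcal L_{\nabla W}$, where $\mathcal L$ is the Lie derivative. Put $X=\nabla W_m$. The operator $\mathcal L_X$ raises the polynomial degree by $m-2>0$, which is more than any other term does. So if $e^{-W}\omega\in\mathcal P$ is an eigenform, the leading homogeneous part $\omega_0$ of $\omega$ satisfies $\mathcal L_X\omega_0=0$.

Since $H$ commutes with $N_F$, it has eigenforms of form degree $n$. Suppose one lies in $\mathcal P$. Then $\omega_0=g\,d^nx$ with $\mathrm{div}(gX)=0$, and we may take $g\ne0$ real. For $g_\epsilon=(g^2+\epsilon^2)^{1/2}$ we get
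\[
\mathrm{div}(g_\epsilon X)=\frac{\epsilon^2}{g_\epsilon}\,\mathrm{div}X=O(\epsilon)
\]
on the unit ball. Gauss's theorem and Euler's identity $x\cdot X=mW_m$ now give, as $\epsilon\to0$,
\begin{equation}
\int_{|x|=1}|g|\,W_m=0 .
\end{equation}
But $W_m\ge0$, because $e^{-W}$ is square integrable. Hence $gW_m=0$, a contradiction.

Now let $W_m$ be positive definite, and let $\omega$ have any fixed form degree. Choose orthonormal coordinates $(r,v_2,\dots,v_n)$ so that $W_m$ attains its minimum over the unit sphere at $(1,0)$. Up to a positive factor,
\[
W_m=\frac{r^m}{m}+\frac{r^{m-2}}2\sum_j\mu_jv_j^2+O(v^3),\qquad\mu_j\ge1 ,
\]
where $\mu_j\ge1$ expresses minimality. Count $v_j$ and $dv_j$ as having degree one. The lowest part of $\omega_0$ in this grading is invariant under
\[
X_1=r^{m-1}\partial_r+r^{m-2}\sum_j\mu_jv_j\partial_{v_j}.
\]
For $r>0$ use the coordinates $T=r^{2-m}/(2-m)$ and $z_j=v_jr^{-\mu_j}$, in which $X_1=\partial_T$. This lowest part is then a constant linear combination of the forms $z^\alpha dz^I$ and $z^\alpha dT\wedge dz^I$. Under dilations of $\mathbb R^n$, each of these scales with an exponent $\le0$. A homogeneous polynomial form scales with a positive exponent, unless it is a constant function. So $\omega$ is constant, and $\mathcal P$ contains no excited eigenform.
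\end{proof}

\paragraph{The breaking that remains.}
Condition (ii) is excluded by a quantitative statement.

\begin{theorem}\label{T3}
Let $m\ge3$, let $S$ be a broken supercharge, and fix $D$. There is $c>0$ such that
\begin{equation}\label{bound}
\liminf_{l\to\infty}\ e^{\beta_lE_*/2}\,\big\|S_l|0(\beta_l)\rangle\big\|\ \ge\ c
\end{equation}
whenever $\beta_l\to\infty$ and polynomial operators $S_l$ of degree at most $D$ converge to $S$. If $W_m$ is positive definite, the exponent is optimal, and it is attained by $S_l=S$.
\end{theorem}

\begin{proof}
Let $\mathcal U$ be the span of the spaces $\mathcal A_D\mathcal E_E$ with $E<E_*$. It is a finite-dimensional subspace of $\mathcal P$. Let $\Lambda$ be the orthogonal projection onto $\mathcal U^\perp$, acting on $\Phi$ from the left.

For $E<E_*$, the operator $S_l(P_E)$ has range in $\mathcal U$, so $\Lambda S_l(P_E)=0$. By (A) and (B), $Z\to1$, and $\sum_{E\ge E_*}e^{-\beta(E-E_*)/2}P_E\to P_{E_*}$ in the Schwartz space. Hence
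\[
e^{\beta_lE_*/2}\,\Lambda S_l|0(\beta_l)\rangle\longrightarrow\Lambda S^\circ P_{E_*}.
\]
If this limit vanished, we would have $S^\circ\mathcal E_{E_*}\subset\mathcal P$. By \eqref{S0}, every $\psi\in\mathcal E_{E_*}$ would then satisfy
\[
\kappa E_*\psi=S^\circ(S^{\circ\dagger}\psi)+S^{\circ\dagger}(S^\circ\psi)\in\mathcal P ,
\]
contrary to the definition of $E_*$. So \eqref{bound} holds with $c=\|\Lambda S^\circ P_{E_*}\|$.

Finally, $S^\circ P_0=0$. Thus $\|S\vac\|=O(e^{-\beta E_*/2})$ when $E_*$ is the least positive eigenvalue, and Lemma \ref{L2} applies.
\end{proof}

\paragraph{Conserved charges of any order.}
To exclude (iii) and (iv) we need the general form of a conserved charge.

\begin{lemma}\label{L3}
A conserved local operator $S$ is polynomial. It can be written as a finite sum $S\Phi=\sum_iA_i\Phi B_i$, with $A_i,B_i\in\mathcal A$ and $[H,A_i]=\lambda_iA_i$, $\lambda_i\in\mathbb R$.
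\end{lemma}

\begin{proof}
Write $\mathbf x=(x,y)$. Let $s_k(\mathbf x,\xi)$ be the part of the full symbol of $S$ that is homogeneous of degree $k$ in $\xi$. For $\xi=(\xi_x,\xi_y)$ put $\partial_{(\xi)}=\xi_x\cdot\partial_x-\xi_y\cdot\partial_y$.

The terms of order $k+1$ in $[\hat H,S]=0$ express $\partial_{(\xi)}s_k$ linearly through the $s_j$ with $j>k$ and their derivatives, with polynomial coefficients. By descending induction on $k$ we may assume these $s_j$ are polynomial. Then $\partial_{(\xi)}^Ns_k=0$ for some $N$.

Let $I$ be a finite set of real vectors such that homogeneous polynomials of degree $k$ are determined by their values on $I$. Each coefficient of $s_k$ is a linear combination of the $s_k(\cdot,\xi)$, $\xi\in I$. It is therefore killed by $\prod_{\xi\in I}\partial_{(\xi)}^N$. Since $I$ can be chosen to avoid any given complex hyperplane, the symbols of these products have no common zero except the origin. By the Nullstellensatz, all derivatives of $s_k$ of sufficiently high order vanish. So $S$ is polynomial.

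Write $S\Phi=\sum A_i\Phi B_i$ with the $B_i$ linearly independent. Conservation reads
\[
\sum_i[H,A_i]\otimes B_i+A_i\otimes[H,B_i]=0 .
\]
Hence $[H,\cdot\,]$ preserves the span of the $A_i$. On this span it is Hermitian for the positive definite form $\mathrm{Tr}(e^{-H}A^\dagger A')$. We may therefore choose the $A_i$ to be its eigenvectors.
\end{proof}

Let $\Pi$ be the orthogonal projection onto the closure of $\bigoplus_E(\mathcal E_E\cap\mathcal P)$. Suppose $A\in\mathcal A$ and $[H,A]=\lambda A$. Then $A$ maps $\mathcal E_E$ to $\mathcal E_{E+\lambda}$, its adjoint maps back, and both preserve $\mathcal P$. So $A$ commutes with $\Pi$ on every eigenspace. By Lemma \ref{L3}, every conserved local operator that annihilates $\vac$ also annihilates
\begin{equation}
\Psi_\beta=e^{\beta E_*/2}(1-\Pi)\,e^{-\beta H/2}.
\end{equation}
This Schwartz vector is non-zero by Lemma \ref{L2}. It is orthogonal to $P_0$, whereas $\vac$ is not. This excludes (iv).

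Suppose (iii) holds, with limit $S$. As $\beta\to\infty$, $\Psi_\beta$ converges in the Schwartz space to the non-zero projection $P'=(1-\Pi)P_{E_*}$. For a Schwartz vector $\Phi$, the functionals $\langle\Phi,S_l\,\cdot\,\rangle$ converge pointwise. They are therefore equicontinuous, by the Banach--Steinhaus theorem, and
\[
\langle\Phi,SP'\rangle=\lim_l\langle\Phi,S_l\Psi_{\beta_l}\rangle=0 .
\]
The projection $P'$ commutes with $Q_\pm$ and $N_F$. Hence $S^\circ P'=SP'=0$ and, taking adjoints, $S^{\circ\dagger}P'=0$. Now \eqref{S0} gives $\kappa E_*P'=0$, which is false. This completes the proof of Theorem \ref{T2}.

\section{Discussion and conclusions}

The second supersymmetry of \cite{Ar} exists for every superpotential. By \eqref{U}, it can also be made unbroken at every temperature once the vacuum is unique. The substance of \cite{PS,Ar} is that, for the oscillator, this is achieved by polynomial charges. We have proved the converse. With one mode it holds at each temperature, for charges of any degree, and it comes with a full description of the operators that annihilate the thermal vacuum. With several modes it holds in the three forms of Theorem \ref{T2}. For positive definite $W_m$ of degree at least three, a correction of bounded degree that vanishes at zero temperature cannot even improve the exponential rate of the breaking.

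The closest no-go theorem is that of Buchholz and Ojima \cite{BO}. It concerns transformations of the physical field algebra in spatially homogeneous states. It does not apply to charges that mix tilde and non-tilde fields, which are the charges of \cite{PS,Ar} and of this article. Interacting theories in thermo field dynamics were studied in \cite{MNNU}, where the breaking of the original supercharges is tied to a thermal zero mode. The interacting oscillator of \cite{Ma} is canonically equivalent to a free one, and again the original charges are tested.

Theorem \ref{T1} also bears on parent Hamiltonians for the thermofield double \cite{Co,Kh}. In the interacting one-mode model, suppose a polynomial Hamiltonian has $\vac$ as an eigenvector. Then every $P_E$ is an eigenvector with the same eigenvalue. So the thermal vacuum is never its unique ground state.

Several ingredients have precedents. The rotation \eqref{U} is elementary, and we claim no novelty for it. Fact 1 in the proof of Lemma \ref{L1} adapts to infinite eigenfunction series the principle, due to Ramis, that the Stokes phenomenon preserves differential relations; see \cite{vS}. Fact 3 is a version of the classical statement that Stokes data determine a polynomial potential; see \cite{Si}. The polynomiality in Lemma \ref{L3} is the familiar property of generalized Killing tensors of flat space \cite{NP}. Lemma \ref{L2} is related to the study of diffusions with polynomial eigenfunctions in \cite{BOZ}. There the operator is assumed to preserve the polynomial degree, and here it does not.

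Some cases remain open. For $n\ge2$ we have not treated superpotentials that violate (B). Nor have we excluded, for $n\ge2$, a realization of \eqref{close} at a single temperature by charges that have further null vectors. All our results concern finitely many modes.

\begin{thebibliography}{99}
\bibitem{PS} R. Parthasarathy and R. Sridhar, \emph{Supersymmetry in thermo field dynamics}, arXiv:cond-mat/0006315.
\bibitem{Ar} X. D. Arsiwalla, \emph{A second supersymmetry in thermo field dynamics}, arXiv:cond-mat/0308059.
\bibitem{Wi} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982) 661.
\bibitem{TU} Y. Takahashi and H. Umezawa, \emph{Thermo field dynamics}, Int. J. Mod. Phys. B \textbf{10} (1996) 1755.
\bibitem{Ol} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.
\bibitem{BO} D. Buchholz and I. Ojima, \emph{Spontaneous collapse of supersymmetry}, arXiv:hep-th/9701005.
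\bibitem{MNNU} H. Matsumoto, M. Nakahara, Y. Nakano and H. Umezawa, \emph{Supersymmetry at finite temperature}, Phys. Rev. D \textbf{29} (1984) 2838.
\bibitem{Ma} C. Marques, G. S. Dias, F. C. Khanna and H. S. Chavez, \emph{Supersymmetry breaking at finite temperature in a SUSY harmonic oscillator with interaction}, arXiv:1703.03820.
\bibitem{Co} W. Cottrell, B. Freivogel, D. M. Hofman and S. F. Lokhande, \emph{How to build the thermofield double state}, arXiv:1811.11528.
\bibitem{Kh} B. J. J. Khor, N. LiTenn, M. Sasieta and B. Swingle, \emph{Preparing high-fidelity thermofield double states}, arXiv:2605.03017.
\bibitem{vS} M. van der Put and M. F. Singer, \emph{Galois Theory of Linear Differential Equations}, Springer, 2003.
\bibitem{Si} Y. Sibuya, \emph{Global Theory of a Second Order Linear Ordinary Differential Equation with a Polynomial Coefficient}, North-Holland, 1975.
\bibitem{NP} A. G. Nikitin and O. I. Prylypko, \emph{Generalized Killing tensors and symmetry of Klein--Gordon--Fock equations}, arXiv:math-ph/0506002.
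\bibitem{BOZ} D. Bakry, S. Orevkov and M. Zani, \emph{Orthogonal polynomials and diffusion operators}, arXiv:1309.5632.
\end{thebibliography}

\end{document}
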